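\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\se}{{s_{\rm ex}}}

\title{\bf Singular $p$-Laplacian parabolic system in exterior domains:
a short proof of the regularity up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We give a short proof of the theorem of
Crispo, Grisanti and Maremonti on the integrability of $u_t$ and $D^2u$ for the
singular $p$-Laplacian parabolic system. An $L^q$ contraction property and a
scaling replace the duality method, and the elliptic estimate is proved by a
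fixed point argument. Higher integrability, extinction and exponential decay
follow from the same estimates.}

\smallskip
\noindent{\bf Keywords:} $p$-Laplacian system, $L^q$ contraction, regularity,
exterior domains.

\smallskip
\noindent{\bf Mathematics Subject Classification:} 35K92, 35B65, 35B40.

\section{Introduction}

For $p<2$ the $p$-Laplacian describes a diffusion whose coefficient is infinite
where the gradient vanishes. This note concerns the problem
\begin{equation}\label{PF}
\begin{array}{rl}
u_t-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0&\text{ in }(0,T)\times\Omega,\\
u=0&\text{ on }(0,T)\times\partial\Omega,\\
u(0)=u_\circ&\text{ in }\Omega.
\end{array}
\end{equation}
Throughout, $\Omega$ is a bounded or exterior $C^2$ domain of $\R^n$, $n\ge2$,
the field $u$ takes values in $\R^N$, $N\ge1$, and
$$\frac{2n}{n+2}<p<2 .$$

The H\"older theory of $\nabla u$ is classical, see \cite{DB}. Global estimates
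of the second derivatives in bounded domains are obtained in \cite{BDV,CM}.
Estimates for the derivatives of $|\nabla u|^{p-2}\nabla u$ are given in
\cite{CiMa}, for equations and for systems with $p\ge2$, and in \cite{BCDM} for
elliptic systems. Exterior domains are treated by Crispo, Grisanti and Maremonti
\cite{CGM}. Their main result, \cite[Theorem 1.1]{CGM}, bounds $\|u_t(t)\|_q$
and $\|D^2u(t)\|_2$ in terms of $\|u_\circ\|_2$. They estimate $u_t$ by duality,
through two linear parabolic systems with mollified coefficients, an
approximation with five parameters and an exhaustion of $\Omega$. For $D^2u$
they quote the elliptic theorem of \cite{CGMell}.

Our aim is to prove the same theorem without any of these tools. Two
observations make this possible. First, the flow \eqref{PF} is itself a
contraction in $L^q$ when
\begin{equation}\label{adm}
\Big(1-\frac2p\Big)^2+\Big(1-\frac2q\Big)^2\le1 .
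\end{equation}
Hence $u_t$ can be estimated by comparing $u$ with a rescaled copy of itself,
and the parabolic system is neither regularized nor differentiated. Second, in
the elliptic step the solution $u$ is already known, so we may add the term
$\lambda(v-u)$ to the equation for its approximation $v$. This term absorbs the
curvature of $\partial\Omega$ and lets us work directly in an unbounded domain.

We call $q\in[2,\infty)$ \emph{admissible} if \eqref{adm} holds, and we set
$$\gamma_q=\frac{n(q-2)}{q\,(p(n+2)-2n)},\qquad
\se=n\Big(\frac2p-1\Big)<2 .$$
We also fix
\begin{equation}\label{r}
r=\begin{cases}\dfrac{2n}{n(p-1)+2(2-p)}&\text{if }n\ge3,\\[2ex]
\text{any admissible number in }\big(2,\frac2{p-1}\big)&\text{if }n=2.
\end{cases}
\end{equation}
The following theorem is proved in Sections \ref{not}--\ref{L2}.

\begin{theorem}\label{main}
Let $u_\circ\in L^2(\Omega)$ and let $u$ be the unique solution of \eqref{PF}.
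For every admissible $q$, in particular for every
$q\in\big[2,2+\frac{4(p-1)}{(2-p)^2}\big]$, and for every $t>0$,
\begin{align}
\|u_t(t)\|_q&\le \frac c{t^{1+\gamma_q}}\,\|u_\circ\|_2^{(2-p)\gamma_q+1},
\label{ut}\\
\|D^2u(t)\|_2&\le\frac c{t^{\frac{1+\gamma_r}{p-1}}}\,
\|u_\circ\|_2^{\frac{(2-p)\gamma_r+1}{p-1}}
+\frac c{t^{\frac1p}}\,\|u_\circ\|_2^{\frac2p}.\label{D2}
\end{align}
Thus $u_t\in L^\infty(\ve,T;L^q(\Omega))$ and
$D^2u\in L^\infty(\ve,T;L^2(\Omega))$ for every $\ve>0$.
\end{theorem}

Here $\gamma_r=\frac{(n-2)(2-p)}{p(n+2)-2n}$ if $n\ge3$ and
$\gamma_r=\frac{r-2}{2r(p-1)}$ if $n=2$. This is \cite[Theorem 1.1]{CGM} with a
larger interval for $q$. The value of $\gamma_r$ for $n=2$ is misprinted there,
see Remark \ref{n2}.

The same estimates give the other results on \eqref{PF} stated in the
introduction of \cite{CGM}, namely its Theorems 1.2--1.4. We derive them in
Sections \ref{Lq} and \ref{ext}, which are not needed for Theorem \ref{main}.

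\begin{theorem}\label{high}
Let $q$ be admissible and $u_\circ\in L^2(\Omega)$. Then
$u\in L^\infty(\ve,T;W^{2,q}(\Omega))$ for every $\ve>0$ in each of the
following cases:
\begin{itemize}
\item[(i)] $p>\overline p(q)$, where $\overline p(q)<2$ depends only on
$q,N,\Omega$;
\item[(ii)] $\Omega$ is bounded and
$(2-p)\max\{\overline C(2),\overline C(\ell)\}<1$ for some $\ell\in[q,\infty)$,
where $\overline C(\ell)$ is the best constant in
$\|D^2v\|_\ell\le\overline C(\ell)\|\Delta v\|_\ell$ for fields
$v\in W^{2,\ell}\cap W^{1,2}_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{extin}
Let $p\le\frac{2n}{n+1}$, $s\in(\se,2]$ and
$u_\circ\in L^\se(\Omega)\cap L^s(\Omega)$. Then \eqref{PF} has a
distributional solution
$u\in L^\infty(0,T;L^s)\cap L^{\frac{ps}2}(0,T;\widehat W_0^{1,\frac{ps}2})$,
for all $T>0$, such that $u(t)\to u_\circ$ in $L^s$ as $t\to0$. If
$u_\circ\in L^2$, it is the unique solution of Theorem \ref{main}. If
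$p<\frac{2n}{n+1}$, then
\begin{equation}\label{Tex}
u(t)=0\quad\text{for }t\ge\frac c{2-p}\|u_\circ\|_\se^{2-p}.
\end{equation}
If $p=\frac{2n}{n+1}$, then, with $\gamma=\frac{n(2-s)}{2p(s-1)}$,
\begin{equation}\label{exp}
\|u(t)\|_2\le\frac c{\ve^\gamma}\|u_\circ\|_s^{(2-p)\gamma+1}
e^{-c(t-\ve)\|u_\circ\|_1^{-2/(n+1)}}\quad\text{for }t>\ve>0.
\end{equation}
\end{theorem}

In \cite{CGM} the powers of $\|u_\circ\|_\se$ and $\|u_\circ\|_1$ are printed as
$2$ and $-\frac1{n+1}$. The ones above are forced by the scaling \eqref{scal}.

Several ideas below are borrowed. The passage from contraction and homogeneity
to a bound on $u_t$ is due to B\'enilan and Crandall \cite{BC}. Lemma
\ref{smooth} is the smoothing argument of V\'eron \cite{V}, and the extinction
argument is that of Herrero and V\'azquez \cite{HV}. For $N=1$, where the flow
is a contraction in every $L^q$, their combination is standard, see \cite{CH}.
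Lemma \ref{angle} is a case of a known criterion for products of positive
operators \cite{S,Gu}, and conditions like \eqref{adm} govern the
$L^q$-dissipativity of linear systems \cite{CiaM}. A similar computation is made
in \cite[Lemma 4.1]{CGM} for one of the auxiliary linear problems. Proposition
\ref{ell} is a version of \cite[Theorem 1.2]{CGMell}. Its proof starts from the
fixed point method in nondivergence form of Beir\~ao da Veiga and Crispo
\cite{BVC}, who assume $\Omega$ bounded and $(2-p)\overline C(2)<1$. What we add
are the two observations above.

The paper is organized as follows. Section \ref{not} collects the notation and
the textbook facts that we use. Section \ref{contr} contains the contraction
and smoothing estimates. We estimate $u_t$ in Section \ref{time} and $D^2u$ in
Section \ref{L2}. The last two sections contain the proofs of Theorems
\ref{high} and \ref{extin}.

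\section{Notation and preliminary results}\label{not}

We write $A(X)=|X|^{p-2}X$ for $X\in\R^{N\times n}$, and $(\cdot,\cdot)$ for the
integral over $\Omega$ of a scalar product. Positive constants $c$ depend only
on $N$, $\Omega$ and the exponents. We fix $h\in C_0^\infty(\R^n;[0,1])$ equal
to $1$ on the unit ball and set $h_R(x)=h(x/R)$. Then
\begin{equation}\label{cut}
\lim_{R\to\infty}\|\nabla h_R\|_\ell=0\quad\text{for all }\ell>n,
\text{ in particular for }\ell\ge\tfrac{2p}{2-p}.
\end{equation}

Let $\widehat W_0^{1,\ell}$ be the completion of $C_0^\infty(\Omega)$ with
respect to $\|\nabla\cdot\|_\ell$, and let $V=\widehat W_0^{1,p}\cap L^2$.
Sobolev's inequality gives $\widehat W_0^{1,p}\subset L^{p^*}$ with
$p^*=\frac{np}{n-p}>2$. The space $C_0^\infty(\Omega)$ is dense in $V$. For
fields with bounded support this follows from $p^*>2$, and in general
$h_Rv\to v$ in $V$ because
$\|v\otimes\nabla h_R\|_p\le\|v\|_2\|\nabla h_R\|_{2p/(2-p)}$.

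The functional equal to $\frac1p\|\nabla v\|_p^p$ on $V$, and to $+\infty$
elsewhere, is convex, lower semicontinuous and densely defined in $L^2$. The
theory of gradient flows \cite[Th\'eor\`emes 3.1, 3.2]{B1} therefore gives, for
each $u_\circ\in L^2$, a unique $u\in C([0,\infty);L^2)$, locally Lipschitz on
$(0,\infty)$, such that $u(0)=u_\circ$ and, for a.e.\ $t>0$,
\begin{equation}\label{weak}
u(t)\in V,\qquad(u_t(t),\vp)+(A(\nabla u(t)),\nabla\vp)=0\quad\forall\vp\in V.
\end{equation}
Moreover, the right derivative of $u$ in $L^2$ exists and satisfies \eqref{weak}
at every $t>0$; this is the meaning of $u_t(t)$ from now on. We call $u$ the
solution of \eqref{PF}. By the density just proved, a solution in the sense of
\cite[Definition 2.2]{CGM} satisfies \eqref{weak}, so it coincides with $u$ (for
the converse see Remark \ref{class}). By uniqueness, for every $\alpha>0$,
\begin{equation}\label{scal}
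t\mapsto\alpha u(\alpha^{p-2}t)\quad\text{is the solution with datum }
\alpha u_\circ .
\end{equation}

Finally we recall two facts on the Laplacian in $H=W^{2,2}\cap W_0^{1,2}$. For
$\lambda>0$, the operator $\lambda-\Delta$ is an isomorphism of $H$ onto $L^2$
\cite[Theorem 9.25]{B2}. Moreover, for $v\in H$ and $\eta>0$,
\begin{equation}\label{gris}
\|D^2v\|_2^2\le\|\Delta v\|_2^2+c\int_{\partial\Omega}|\nabla v|^2
\le\|\Delta v\|_2^2+\eta\|D^2v\|_2^2+c_\eta\|\nabla v\|_2^2 ,
\end{equation}
by integration by parts and the trace inequality \cite[Theorems 3.1.1.1 and
1.5.1.10]{G}. In an exterior domain, the first inequality is applied to $h_Rv$
and then $R\to\infty$.

\section{$L^q$ estimates for the solutions}\label{contr}

In this section we test \eqref{weak} with a power of the difference of two
solutions. The sign of the resulting term comes from the following lemma.

\begin{lemma}\label{angle}
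Let $P,Q$ be orthogonal projections in a Euclidean space and let $q$ be
admissible. Then, for every vector $Z$,
$$\big(Z+(p-2)PZ\big)\cdot\big(Z+(q-2)QZ\big)\ge0 .$$
\end{lemma}

\begin{proof}
Let $|Z|=1$. Since $I-2P$ is an isometry, the vector
$$\tfrac2p\big(Z+(p-2)PZ\big)=Z+\big(\tfrac2p-1\big)(I-2P)Z$$
has distance $|1-\frac2p|$ from $Z$. Hence its angle with $Z$ is at most
$\arcsin|1-\frac2p|$. The same holds with $q,Q$ in place of $p,P$, and by
\eqref{adm} the sum of the two angles is at most $\frac\pi2$.
\end{proof}

\begin{lemma}\label{basic}
Let $u,\tilde u$ be the solutions with data $u_\circ,\tilde u_\circ\in L^2$. If
$q$ is admissible, then
\begin{equation}\label{con}
\|u(t)-\tilde u(t)\|_q\le\|u_\circ-\tilde u_\circ\|_q,\qquad t>0.
\end{equation}
If $q\in(1,\infty)$, $q\ge\se$ and $u_\circ\in L^q$, then, with
$\hat q=\frac{n(q+p-2)}{n-p}$ and $0\le\tau<t$,
\begin{equation}\label{en}
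\|u(t)\|_q^q+c\int_\tau^t\Big(\int_\Omega|u|^{q-2}|\nabla u|^p\,dx
+\|u\|_{\hat q}^{q+p-2}\Big)\le\|u(\tau)\|_q^q .
\end{equation}
\end{lemma}

\begin{proof}
For $\delta>0$ and $z\in\R^N$ put
$$g(\xi)=\frac1{\delta+\xi^{2-q}},\qquad G(z)=g(|z|)z,\qquad
\Psi(z)=\int_0^{|z|}g(\xi)\xi\,d\xi .$$
As $\delta\downarrow0$, $g(\xi)\uparrow\xi^{q-2}$ and
$\Psi(z)\uparrow|z|^q/q$. The map $G=\nabla\Psi$ is of class $C^1$, with bounded
derivative
$$DG(z)=g(|z|)\Big(I+\beta\,\frac{z\otimes z}{|z|^2}\Big),\qquad
\beta=(q-2)\frac{|z|^{2-q}}{\delta+|z|^{2-q}} .$$
Thus, with $w=u-\tilde u$, the field $G(w)$ belongs to $V$, and \eqref{weak}
gives
\begin{equation}\label{id}
\frac d{dt}\int_\Omega\Psi(w)\,dx
+\big(A(\nabla u)-A(\nabla\tilde u),\nabla G(w)\big)=0 .
\end{equation}
At a.e.\ point where $Z=\nabla w\ne0$ we have
\begin{equation}\label{mean}
\begin{aligned}
\nabla G(w)&=g(|w|)\,(Z+\beta QZ),\\
A(\nabla u)-A(\nabla\tilde u)
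&=\int_0^1|\nabla\tilde u+\theta Z|^{p-2}\big(Z+(p-2)P_\theta Z\big)\,d\theta .
\end{aligned}
\end{equation}
Here $Q:X\mapsto|w|^{-2}(w\otimes w)X$ is an orthogonal projection of
$\R^{N\times n}$, and $P_\theta$ is the orthogonal projection onto the line
spanned by $\nabla\tilde u+\theta Z$. The integral converges since $p>1$. If $q$
is admissible, so is $2+\beta\in[2,q]$, and by Lemma \ref{angle} the second term
of \eqref{id} is nonnegative. Integrating in time and letting
$\delta\downarrow0$, we obtain \eqref{con}.

To prove \eqref{en} take $\tilde u=0$. Since $\beta$ lies between $0$ and $q-2$,
the second term of \eqref{id} is at least
$\min\{1,q-1\}\int_\Omega g(|u|)|\nabla u|^p$. Differentiating $g(|u|)^{1/p}u$
as above and using Sobolev's inequality, we also have
$$\|g(|u|)^{1/p}u\|_{p^*}^p\le c\int_\Omega g(|u|)|\nabla u|^p\,dx .$$
As $\delta\downarrow0$ the left-hand side increases to
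$\|u\|_{\hat q}^{q+p-2}$. We integrate \eqref{id} over $(\tau,t)$ and conclude
by monotone convergence.
\end{proof}

For Theorem \ref{main} the next lemma is needed only with $s=2$, in which case
$\gamma=\gamma_q$.

\begin{lemma}\label{smooth}
Let $\max\{1,\se\}<s\le q<\infty$ and $u_\circ\in L^2\cap L^s$. Then
$$\|u(t)\|_q\le\frac c{t^\gamma}\|u_\circ\|_s^{(2-p)\gamma+1},\qquad
\gamma=\frac{n(q-s)}{pq(s-\se)} .$$
\end{lemma}

\begin{proof}
The case $q=s$ is contained in \eqref{en}, so let $q>s$. Replacing $u_\circ$ by
$u_\circ1_{\{|u_\circ|\le k\}}$, and using \eqref{con} in $L^2$ and Fatou's
lemma, we may assume $u_\circ\in L^q$. By \eqref{scal} we may assume
$\|u_\circ\|_s=1$, so that $\|u(t)\|_s\le1$. Since $q>\se$ we have $\hat q>q$,
and H\"older's inequality gives
$$y:=\|u\|_q\le\|u\|_{\hat q}^\theta,\qquad
\theta=\frac{1/s-1/q}{1/s-1/\hat q},\qquad
\frac{q+p-2}\theta=q+\frac1\gamma .$$
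By \eqref{en}, $y$ is nonincreasing and $y'\le-cy^{1+1/\gamma}$ a.e. As long as
$y>0$, the nondecreasing function $y^{-1/\gamma}$ has derivative at least $c$
a.e., whence $y(t)^{-1/\gamma}\ge ct$.
\end{proof}

\section{Estimates for the time derivative}\label{time}

By \eqref{scal}, a change in the size of the datum amounts to a change of time.
This turns \eqref{con} into a bound on $u_t$.

\begin{proposition}\label{putt}
Estimate \eqref{ut} holds for every admissible $q$. Moreover,
\begin{equation}\label{grad}
\|\nabla u(t)\|_p^p\le\frac ct\|u_\circ\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Assume first $u_\circ\in L^2\cap L^q$. By \eqref{scal} and \eqref{con}, for
$0<\alpha<1$,
$$\Big\|\frac{u(t)-\alpha u(\alpha^{p-2}t)}{1-\alpha}\Big\|_q
\le\|u_\circ\|_q .$$
As $\alpha\uparrow1$ the quotient tends to $u(t)-(2-p)t\,u_t(t)$ in $L^2$. Since
$\|u(t)\|_q\le\|u_\circ\|_q$, Fatou's lemma yields
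$(2-p)t\|u_t(t)\|_q\le2\|u_\circ\|_q$. For a general $u_\circ\in L^2$ we apply
this to the datum $u(t/2)$, and Lemma \ref{smooth} gives
$$\|u_t(t)\|_q\le\frac4{(2-p)t}\|u(t/2)\|_q
\le\frac c{t^{1+\gamma_q}}\|u_\circ\|_2^{(2-p)\gamma_q+1}.$$
The case $q=2$ and the identity $\|\nabla u\|_p^p=-(u_t,u)$ give \eqref{grad}.
\end{proof}

\begin{remark}\label{class}
The other requirements of \cite[Definition 2.2]{CGM} now follow, so the
existence theorems of that paper are not needed. Testing with $u$ gives
$u\in L^p(0,T;V)$, hence $u_t\in L^{p'}(0,T;V')$. For
$w=(u(\cdot+\eta)-u)/\eta$, formula \eqref{mean}, H\"older's inequality and
\eqref{grad} give
$\frac d{dt}\|w\|_2^2+Ct^{\frac{2-p}p}\|\nabla w\|_p^2\le0$, with $C>0$
independent of $\eta>0$. We multiply by $t^2$, integrate, and use
$\sqrt t\,u_t\in L^2(0,T+1;L^2)$ \cite[Th\'eor\`eme 3.6]{B1}. Letting $\eta\to0$
we find $t^{\frac{p+2}{2p}}\nabla u_t\in L^2(0,T;L^p)$.
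\end{remark}

\section{$L^2$ estimates for $D^2u$}\label{L2}

In this section time is fixed and \eqref{weak} is read as an elliptic system.

\begin{proposition}\label{ell}
Let $u\in V$ satisfy $-\nabla\cdot A(\nabla u)=f$, with $f\in L^2\cap L^r$ and
$r$ as in \eqref{r}. Then $u\in H$ and
$$\|\nabla u\|_{W^{1,2}}\le
c\Big(\|f\|_r^{\frac1{p-1}}+\|\nabla u\|_p\Big).$$
\end{proposition}

\begin{proof}
Fix $K>1$ with $(2-p)K<1$. By \eqref{gris} there is $\lambda>0$ such that
\begin{equation}\label{K}
\|D^2v\|_2^2\le K^2\big(\|\Delta v\|_2^2+2\lambda\|\nabla v\|_2^2\big)
\le K^2\|\lambda v-\Delta v\|_2^2\qquad\forall v\in H .
\end{equation}
We use the norm $\|v\|_H=\|\lambda v-\Delta v\|_2$. Define $m$ by
$\frac12=\frac1r+\frac{2-p}m$. Then $m=\frac{2n}{n-2}$ if $n\ge3$, and
$2<m<\infty$ if $n=2$. Hence $W^{1,2}\subset L^m$ and
\begin{equation}\label{hol}
\big\||\nabla v|^{2-p}f\big\|_2\le\|f\|_r\|\nabla v\|_m^{2-p}
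\le c\|f\|_r\|\nabla v\|_{W^{1,2}}^{2-p}.
\end{equation}

\emph{Step 1: approximation.} For $\mu\in(0,1)$ and $v\in H$ let
$\rho=(\mu^2+|\nabla v|^2)^{1/2}$. Then
$$\nabla\cdot(\rho^{p-2}\nabla v)=\rho^{p-2}\big(\Delta v-(2-p)B_\mu(v)\big),
\qquad B_\mu(v)=\sum_{j=1}^n
\frac{\nabla v\cdot\partial_j\nabla v}{\rho^2}\,\partial_jv ,$$
and $|B_\mu(v)|\le|D^2v|$. Therefore the system
\begin{equation}\label{div}
-\nabla\cdot(\rho^{p-2}\nabla v)+\lambda\rho^{p-2}(v-u)=f
\end{equation}
is equivalent to
\begin{equation}\label{nondiv}
\lambda v-\Delta v=F(v):=\lambda u+\rho^{2-p}f-(2-p)B_\mu(v).
\end{equation}
From $\rho^{2-p}\le1+|\nabla v|^{2-p}$, \eqref{K} and \eqref{hol} we get
\begin{equation}\label{ball}
\|F(v)\|_2\le\lambda\|u\|_2+\|f\|_2+c\|f\|_r\|v\|_H^{2-p}+(2-p)K\|v\|_H .
\end{equation}
Since $2-p<1$ and $(2-p)K<1$, the map $(\lambda-\Delta)^{-1}F$ sends a large
closed ball of $H$, independent of $\mu$, into itself. This ball is compact and
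metrizable in the weak topology.

The map is weakly continuous on the ball. Indeed, if $v_k\rightharpoonup v$ in
$H$, then $\nabla v_k\to\nabla v$ in $L^2_{\rm loc}$. Both $\rho^{2-p}$ and the
coefficients of $D^2v$ in $B_\mu(v)$ are Lipschitz functions of $\nabla v$.
Hence $F(v_k)\to F(v)$ in distributions, and by \eqref{ball} weakly in $L^2$.
The Schauder--Tychonoff theorem now gives solutions $v_\mu$ of \eqref{nondiv}
which are bounded in $H$. Along a sequence $\mu\to0$ we have
$v_\mu\rightharpoonup v_0$ in $H$, with $v_\mu\to v_0$ and
$\nabla v_\mu\to\nabla v_0$ a.e.

\emph{Step 2: $v_0=u$.} Write $v=v_\mu$, $w=v-u$ and
$S=\rho^{p-2}\nabla v-A(\nabla u)$. We subtract the equation of $u$ from
\eqref{div} and test with $h_R^2w$, which belongs to $V$ and has bounded
support:
$$\int_\Omega h_R^2\,S\cdot\nabla w+\lambda\int_\Omega h_R^2\rho^{p-2}|w|^2
=-2\int_\Omega h_R\,S\cdot(w\otimes\nabla h_R).$$
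Since $A$ is monotone and
$|A(\nabla v)-\rho^{p-2}\nabla v|\le\rho^{p-2}(\rho-|\nabla v|)\le\mu^{p-1}$, we
have $S\cdot\nabla w\ge-\mu^{p-1}|\nabla w|$. On the right-hand side we use
$$2h_R|S||w||\nabla h_R|\le\frac\lambda2h_R^2\rho^{p-2}|w|^2
+\frac2\lambda|\nabla v|^p|\nabla h_R|^2+2|\nabla u|^{p-1}|w||\nabla h_R| .$$
H\"older's inequality then gives
\begin{multline*}
\frac\lambda2\int_\Omega h_R^2\,(1+|\nabla v|^2)^{\frac{p-2}2}|w|^2
\le\mu^{p-1}\int_\Omega h_R^2|\nabla w|\\
+\frac2\lambda\|\nabla v\|_2^p\|\nabla h_R\|_{\frac4{2-p}}^2
+2\|\nabla u\|_p^{p-1}\|w\|_2\|\nabla h_R\|_{\frac{2p}{2-p}} .
\end{multline*}
Let $\mu\to0$ and then $R\to\infty$. By \eqref{cut} the right-hand side tends to
zero, and Fatou's lemma shows that $v_0=u$. In particular $u\in H$.

\emph{Step 3: the estimate.} On the set $\{\nabla u\ne0\}$ the coefficients of
$B_\mu(v_\mu)$ are bounded and converge a.e. Passing to the weak limit in
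\eqref{nondiv}, we find $\Delta u=(2-p)B_0(u)-|\nabla u|^{2-p}f$ on this set. On
its complement $D^2u=0$ a.e. Hence
$$|\Delta u|\le(2-p)|D^2u|+|\nabla u|^{2-p}|f|\quad\text{a.e. in }\Omega .$$
We insert this in the first inequality of \eqref{K} and absorb the term
$(2-p)K\|D^2u\|_2$. With $Y=\|\nabla u\|_{W^{1,2}}$, \eqref{hol} yields
$$Y\le c\|f\|_rY^{2-p}+c\|\nabla u\|_2
\le c\|f\|_rY^{2-p}+c\|\nabla u\|_p^{1-\theta}Y^\theta ,$$
where $\theta\in(0,1)$ comes from interpolating $L^2$ between $L^p$ and $L^m$.
Young's inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a=\frac2p-1\in(0,\frac2n)$. Then
$$2+\frac{4(p-1)}{(2-p)^2}=1+\frac1{a^2}\ge\frac2a>n .$$
Every $q\in[2,1+a^{-2}]$ is admissible, because
$1-\frac2q\le\frac{1-a^2}{1+a^2}\le\sqrt{1-a^2}$. For $n\ge3$ we have
$\frac1r=\frac{p-1}2+\frac{2-p}n$, so $2<r<n$. Thus $r$ is admissible in every
dimension. Estimate \eqref{ut} is Proposition \ref{putt}. Estimate \eqref{D2}
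follows from Proposition \ref{ell} with $f=-u_t(t)$, from \eqref{ut} with $q=r$,
and from \eqref{grad}.
\end{proof}

\begin{remark}\label{n2}
For $n=2$ the proof in \cite{CGM} defines the exponent as our $\gamma_r$, but
its value is printed as $\frac{r-2}{r(p-2)}$, which is negative. No negative
value is possible in \eqref{D2}. To see this, let $x_0\in\Omega$,
$\psi\in C_0^\infty(\R^2)$ with $\|\Delta\psi\|_2=1$,
$\psi_\delta=\delta\psi(\frac{x-x_0}\delta)$ and $u_\circ=\Delta\psi_\delta$,
with $\delta$ small. Then $\|u_\circ\|_2=1$. Testing with $u-u_\circ$ gives
$\|u(t)-u_\circ\|_2^2\le2t\|\nabla u_\circ\|_p^p$, and the right-hand side
equals $\frac14$ at a time $t=C\delta^{2(p-1)}$. At this time
$$\tfrac12\le(u(t),u_\circ)=(\Delta u(t),\psi_\delta)
\le C\delta^2\|D^2u(t)\|_2=Ct^{\frac1{p-1}}\|D^2u(t)\|_2 ,$$
with constants $C$ independent of $\delta$. It remains to let $\delta\to0$.
\end{remark}

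\section{Higher integrability of $D^2u$}\label{Lq}

Here we repeat the fixed point argument in a smaller convex set. For
$\lambda>0$ and $2\le\ell<\infty$, the operator $(\lambda-\Delta)^{-1}$ is
bounded from $L^\ell$ to $W^{2,\ell}$. This follows from
$\lambda\|v\|_\ell\le\|\lambda v-\Delta v\|_\ell$ and the local
Calder\'on--Zygmund estimates \cite[Chapter 9]{GT}. We denote by
$K_\ell(\lambda)$ the norm of $D^2(\lambda-\Delta)^{-1}$ in $L^\ell$.

\begin{proof}[Proof of Theorem \ref{high}]
In both cases there are $\lambda>0$ and $\ell\ge q$ such that
$K:=\max\{K_2(\lambda),K_\ell(\lambda)\}$ satisfies $(2-p)K<1$. In case (i) we
take $\lambda=1$, $\ell=q$ and define $\overline p(q)=2-1/K$. In case (ii) we
take $\lambda$ small, since $\|v\|_j\le c\|\Delta v\|_j$ gives
$K_j(\lambda)\le\overline C(j)/(1-c\lambda)$ for $j=2,\ell$.

Let $\|\cdot\|_*$ be the usual norm of $L^q$ if $q\in\{2,\ell\}$. Otherwise let
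it be the equivalent norm of the real interpolation space
$(L^2,L^\ell)_{\theta,q}=L^q$ \cite[Theorems 3.1.2 and 5.2.1]{BL}. This norm is
monotone with respect to the pointwise modulus, and
$\|D^2v\|_*\le K\|\lambda v-\Delta v\|_*$.

There is an admissible $b$ such that
$\||\nabla v|^{2-p}f\|_q\le c\|f\|_b\|v\|_{W^{2,q}}^{2-p}$. For $q>n$ take
$b=q$. For $q=n$ take $b$ slightly larger than $n$. For $q<n$ take
$\frac1b=\frac{p-1}q+\frac{2-p}n$, so that $q<b<n$.

Now let $u=u(t)$ and $f=-u_t(t)$ with $t\ge\ve$. By Lemma \ref{smooth} and
\eqref{ut}, besides \eqref{ball} we have
$$\|F(v)\|_*\le C+C\|\lambda v-\Delta v\|_*^{2-p}
+(2-p)K\|\lambda v-\Delta v\|_* ,$$
with $C$ independent of $\mu$ and $t$. Hence, for a large $M$ independent of
$\mu$ and $t$, the closed convex set
$\{v\in H:\|v\|_H\le M,\ \|\lambda v-\Delta v\|_*\le M\}$ is invariant under
$(\lambda-\Delta)^{-1}F$. Steps 1 and 2 of Proposition \ref{ell} use \eqref{K}
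only through $\|D^2v\|_2\le K\|v\|_H$. They apply to this set in place of the
ball and show that $u(t)$ belongs to it. Thus $\|u(t)\|_{W^{2,q}}\le cM$.
\end{proof}

\section{Extinction of the solutions}\label{ext}

Both \eqref{Tex} and \eqref{exp} are borderline cases of the argument of Lemma
\ref{smooth}.

\begin{proof}[Proof of Theorem \ref{extin}]
Assume first that $u_\circ\in L^2$. If $p<\frac{2n}{n+1}$, then $\se>1$ and we
may take $q=\se$ in \eqref{en}, for which $\hat q=q$. The nonincreasing function
$y=\|u\|_\se$ satisfies $(y^{2-p})'\le-c(2-p)$ a.e.\ as long as it is positive.
This proves \eqref{Tex}.

If $p=\frac{2n}{n+1}$, then $\se=1$, and letting $q\downarrow1$ in \eqref{en}
gives $\|u(t)\|_1\le\|u_\circ\|_1$. By H\"older's inequality,
$\|u\|_2^2\le\|u\|_{p^*}^p\|u_\circ\|_1^{2/(n+1)}$. Thus \eqref{en} with $q=2$
shows that $y=\|u\|_2$ satisfies $y'\le-c\|u_\circ\|_1^{-2/(n+1)}y$. We
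integrate over $(\ve,t)$ and bound $y(\ve)$ by Lemma \ref{smooth}, which proves
\eqref{exp}.

In general, let $u^k$ be the solution with datum
$u_\circ1_{\{|u_\circ|\le k\}}\in L^2$. By Lemma \ref{smooth} and Propositions
\ref{putt} and \ref{ell}, on each interval $[\ve,\infty)$ the $u^k$ are
uniformly bounded in $H$ and uniformly Lipschitz with values in $L^2$. A
diagonal subsequence therefore satisfies $u^k(t)\rightharpoonup u(t)$ in $H$ for
every $t>0$. By Rellich's theorem and dominated convergence in time, we may
also assume $\nabla u^k\to\nabla u$ a.e.\ in $(0,\infty)\times\Omega$. The limit
inherits \eqref{Tex}, \eqref{exp} and $\|u(t)\|_s\le\|u_\circ\|_s$. If
$u_\circ\in L^2$, it is the solution of Section \ref{not}, by \eqref{con}.

Let $\ell=\frac{ps}2$. H\"older's inequality and \eqref{en} give
$$\int_0^T\!\!\int_\Omega|\nabla u^k|^\ell\le
\Big(\int_0^T\!\!\int_\Omega|u^k|^{s-2}|\nabla u^k|^p\Big)^{\frac s2}
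\Big(\int_0^T\!\!\int_\Omega|u^k|^s\Big)^{1-\frac s2}
\le cT^{1-\frac s2}\|u_\circ\|_s^s .$$
Hence $\nabla u\in L^\ell((0,T)\times\Omega)$. Since $\ell>p-1$, we also get
$A(\nabla u^k)\rightharpoonup A(\nabla u)$ in
$L^{\ell/(p-1)}((0,T)\times\Omega)$. Therefore
$$(u(t)-u_\circ,\vp)=-\int_0^t(A(\nabla u),\nabla\vp)\,d\tau
\qquad\forall\vp\in C_0^\infty(\Omega),\ t>0 .$$
So $u$ is a distributional solution and $u(t)\rightharpoonup u_\circ$ in $L^s$
as $t\to0$. The convergence is strong because $\|u(t)\|_s\le\|u_\circ\|_s$ and
$L^s$ is uniformly convex.

Finally, $h_Ru(t)$ belongs to $W_0^{1,2}$ and has bounded support, so it belongs
to $\widehat W_0^{1,\ell}$. Since $s>\se$ means $\frac{ps}{2-p}>n$, \eqref{cut}
gives
$$\|u(t)\otimes\nabla h_R\|_\ell
\le\|u(t)\|_s\|\nabla h_R\|_{\frac{ps}{2-p}}\to0 .$$
Hence $u(t)\in\widehat W_0^{1,\ell}$ for a.e.\ $t$. This argument also covers
$\ell<1$, when $\|\cdot\|_\ell$ is a quasi-norm.
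\end{proof}

\end{document}
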